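# Four-tau search for the heavy CP-even Higgs of the Type-IV 2HDM at a 1 TeV linear collider, below and beyond the $AH$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process $e^+e^-\to ZHH\to jj+4\tau$ is studied analytically in the aligned Type-IV 2HDM at $\sqrt s=1$ TeV. Two leading-order inequalities are derived. The first bounds the cross section from below, and shows that $A$ exchange cannot cancel the gauge contact term when $m_A+m_H>\sqrt s$. The second bounds the selection efficiency from below over the whole $ZHH$ phase space. With stated detector efficiencies and background, the four benchmark points of Hashemi and Haghighat ($m_H=150$–$300$ GeV) reach $5\sigma$ with 10–18 fb$^{-1}$. This is at least a hundred times less than their dimuon search needs. The reach at the same mass splitting extends to $m_H=400$ GeV with 1250 fb$^{-1}$. With 8000 fb$^{-1}$, masses $m_H=150$, 200 and 250 GeV are observable from $m_A=m_H+150$ GeV up to the unitarity limit on $m_A$, and $m_H=300$ GeV can be excluded even where $AH$ production is closed.

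## 1 Introduction

The Higgs boson found at 125 GeV may belong to a larger scalar sector. The two-Higgs-doublet model (2HDM) adds a CP-even state $H$, a CP-odd state $A$ and a charged pair $H^\pm$ [1]. In the Type-IV model, also called lepton-specific or Type X, their quark couplings fall with $\tan\beta$ while their lepton couplings grow. They are therefore best sought in electroweak pair production.

Kanemura, Tsumura and Yokoya [2] and Hashemi [3] showed that $e^+e^-\to AH\to4\tau$ is a very clean signal when $m_A-m_H<m_Z$. At larger splittings $A\to ZH$ takes over, unless $\tan\beta$ is very large. Hashemi and Haghighat [4] studied this cascade with one $H$ decaying to muons. They found an observable signal for $m_H=150$–$300$ GeV and $m_A=m_H+150$ GeV with 3000 fb$^{-1}$ at 1 TeV. Final states with four taus and a gauge boson have been proposed for the LHC [5]. Beyond the pair threshold, Yukawa processes have been considered [6], with rates that depend strongly on $\tan\beta$.

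In this work both $H$ bosons in the cascade decay to taus, which is 140 times more frequent than the $\mu\mu\tau\tau$ mode. The hadronic $Z$ is used to remove the $ZZ\to4\tau$ background, so that a counting experiment suffices. The assumption that $A$ is on shell is also dropped.

No events are simulated. The inequalities (3.6) and (4.7) are derived at tree level with narrow $H$, $Z$ and $\tau$. The luminosities are projections that also depend on the detector model and the background estimate of section 4.

## 2 Two-Higgs-doublet model

The CP-conserving potential with a softly broken $Z_2$ symmetry is used in the conventions of [1], with $\sin(\beta-\alpha)=1$ and $v=246.2$ GeV. Up to signs, the Yukawa couplings of $H$ and $A$ are the SM ones multiplied by $\rho_f=\tan\beta$ for leptons and $\rho_f=\cot\beta$ for quarks. The widths are

$$
\Gamma_{A\to ZH}=\frac{\Lambda^{3/2}(m_A^2,m_H^2,m_Z^2)}{16\pi v^2m_A^3},\qquad
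\Gamma_{\phi\to f\bar f}=\frac{N_f\rho_f^2m_f^2m_\phi}{8\pi v^2}\Big(1-\frac{4m_f^2}{m_\phi^2}\Big)^{p/2}. \tag{2.1}
$$

Here $\Lambda(a,b,c)=(a-b-c)^2-4bc$, $N_f$ is the colour factor, and $p=3$ for $\phi=H$ and $p=1$ for $\phi=A$.

Two consequences of the potential are needed. With $M^2=m_{12}^2/(\sin\beta\cos\beta)$, the mass relations give

$$
\lambda_1v^2=m_h^2+(m_H^2-M^2)\tan^2\beta,\quad
(\lambda_3+\lambda_4+\lambda_5)v^2=m_h^2-m_H^2+M^2,\quad
\lambda_5v^2=M^2-m_A^2 .
$$

The $hHH$ vertex is $-i\mu^2/v$, with $\mu^2=m_h^2+2(m_H^2-M^2)$. Vacuum stability requires $\lambda_1>0$, and so

$$
\mu^2>m_h^2(1-2\cot^2\beta)\ge0\qquad\text{for }\tan\beta\ge\sqrt2. \tag{2.2}
$$

Tree-level unitarity, $|\mathrm{Re}\,a_0|\le1/2$, bounds the eigenvalues $\lambda_3-\lambda_5$ and $\lambda_3+2\lambda_4-3\lambda_5$ by $8\pi$ [7]. Their mean is $[\mu^2+3(m_A^2-m_H^2)]/v^2$. Hence

$$
m_A^2-m_H^2\le\frac{8\pi v^2}{3}. \tag{2.3}
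$$

For $m_H=150$, 200, 250 and 300 GeV, this limits $m_A$ to 728, 740, 755 and 773 GeV.

## 3 Signal and background processes

The beams are unpolarized and $\sqrt s=1$ TeV. The Born cross section for on-shell production is

$$
\sigma_{AH}=\sigma_*\frac{\Lambda^{3/2}(s,m_A^2,m_H^2)}{s^3},\qquad
\sigma_*=\frac{G_F^2m_Z^4\,s\,[1+(1-4\sin^2\theta_W)^2]}{96\pi(s-m_Z^2)^2}=12.42\ \text{fb}. \tag{3.1}
$$

Table 1 lists the four benchmark points of [4] and a heavier fifth point. It also gives $\mathcal B=\mathrm{BR}(A\to ZH)\,\mathrm{BR}(H\to\tau\tau)^2$, computed from (2.1) and rounded down. Decays to $t\bar t$ are included.

| | BP1 | BP2 | BP3 | BP4 | BP5 |
|---|---|---|---|---|---|
| $m_H$ [GeV] | 150 | 200 | 250 | 300 | 400 |
| $m_A=m_{H^\pm}$ [GeV] | 300 | 350 | 400 | 450 | 550 |
| $\sigma_{AH}$ [fb] | 8.55 | 6.99 | 5.27 | 3.47 | 0.365 |
| $\mathcal B$ | 0.95 | 0.93 | 0.90 | 0.89 | 0.46 |

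*Table 1. Benchmark points. Here and below $\tan\beta=10$.*

The CMS search for $HA\to4\tau$ [8], combined with earlier limits, excludes a band around $m_A=m_H$ up to about 360 GeV. It weakens once $A\to ZH$ opens, and $\mathrm{BR}(A\to\tau\tau)$ is below 4% at these points. A reinterpretation that includes the cascade could constrain the lighter points. It is not attempted here.

Equation (3.1) vanishes at $m_A+m_H=\sqrt s$, but the $ZHH$ rate does not. Consider $Z^*(Q)\to Z(k)H(p_1)H(p_2)$. The amplitude contains the $ZZHH$ contact term, $h$ exchange and $A$ exchange [9]. With the contact coupling factored out, it reads

$$
T^{\mu\nu}=a\,g^{\mu\nu}+\frac{2p_2^\mu p_1^\nu}{D(u_1)}+\frac{2p_1^\mu p_2^\nu}{D(u_2)},\qquad
a=1+\frac{\mu^2}{(p_1+p_2)^2-m_h^2}, \tag{3.2}
$$

where $u_i=(p_i+k)^2$ and $D(u)=u-m_A^2+im_A\Gamma_A$. Terms proportional to $Q^\mu$ or $k^\nu$ do not contribute. The relative sign can be checked at $m_A=m_H$ and $a=1$, where (3.2) becomes the Compton tensor of scalar QED. By (2.2), $a\ge1$.

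Let $\langle S,T\rangle$ be the positive product obtained by summing over the three polarizations of each vector boson. Then

$$
\sigma_{ZHH}=\int d\Phi\,\langle T,T\rangle,\qquad
d\Phi=\frac{\sigma_*m_Z^2}{2\pi^2v^2s}\,dE_1\,dE_2. \tag{3.3}
$$

For a narrow $A$ this reduces to $\sigma_{AH}\,\mathrm{BR}(A\to ZH)$.

The contact term alone gives $\langle g,g\rangle=2+E^2/m_Z^2$, where $E$ is the $Z$ energy. Its cross section is

$$
\sigma_0=\frac{\sigma_*}{2\pi^2v^2s}\int_{m_Z}^{E_+}dE\,(E^2+2m_Z^2)\sqrt{\frac{(E^2-m_Z^2)(E_+-E)}{E_*-E}}, \tag{3.4}
$$

with $E_*=(s+m_Z^2)/(2\sqrt s)$ and $E_+=E_*-2m_H^2/\sqrt s$. Define also

$$
I=\frac{\sigma_*}{32\pi^2v^2s^3}\int_{u_-}^{u_+}\frac{du}{u^2}\,
\frac{(\Lambda_s\Lambda_Z)^{3/2}}{m_A^2-u-im_A\Gamma_A}, \tag{3.5}
$$

where $\Lambda_s=\Lambda(s,u,m_H^2)$, $\Lambda_Z=\Lambda(u,m_H^2,m_Z^2)$, $u_-=(m_H+m_Z)^2$ and $u_+=(\sqrt s-m_H)^2$.

Whenever $\sigma_0+\mathrm{Re}\,I\ge0$, the full cross section obeys

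$$
\boxed{\ \sigma_{ZHH}\ \ge\ \frac{|\sigma_0+I|^2}{\sigma_0}\ } \tag{3.6}
$$

To prove this, project $T$ on the contact term. Let $\tilde p_2=(0,\mathbf p_2)$ be the part of $p_2$ orthogonal to $Q$, and let $\tilde p_1$ be the part of $p_1$ orthogonal to $k$. The polarization sums give $\langle g,p_2p_1\rangle=\tilde p_2\cdot\tilde p_1$.

At fixed $u=u_1$, the $E_1$ integral is an isotropic average in the rest frame of $q=p_1+k$. This average replaces $\tilde p_1$ by $q\,(q\cdot\tilde p_1)/u$. Since

$$
q\cdot\tilde p_1=-\frac{\Lambda_Z}{4m_Z^2},\qquad q\cdot\tilde p_2=|\mathbf p_2|^2=\frac{\Lambda_s}{4s},
$$

the average of $\tilde p_2\cdot\tilde p_1$ is $-\Lambda_s\Lambda_Z/(16\,s\,u\,m_Z^2)$. After the $E_1$ integration, $dE_1dE_2$ becomes $\sqrt{\Lambda_s\Lambda_Z}\,du/(4su)$. The two $A$ terms contribute equally, and therefore

$$
\int d\Phi\,\langle g,T\rangle=\sigma_a+I,\qquad \sigma_a=\int d\Phi\,a\,\langle g,g\rangle\ge\sigma_0 .
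$$

The Cauchy–Schwarz inequality gives $\sigma_0\,\sigma_{ZHH}\ge|\sigma_a+I|^2\ge|\sigma_0+I|^2$, which is (3.6).

When $AH$ production is closed, $m_A^2\ge u_+$, so the integrand of (3.5) has a non-negative real part. It follows that

$$
\sigma_{ZHH}\ge\sigma_0\qquad\text{for all } m_A\ge\sqrt s-m_H . \tag{3.7}
$$

This floor depends only on $m_H$ and measured constants. It holds for any $\Gamma_A$, any $m_{H^\pm}$ and any stable potential with $\tan\beta\ge\sqrt2$.

Both integrals can be evaluated by hand to about 1%. For (3.4) the three-point Gauss rule with weight $\sqrt{1-t^2}$ is used. For (3.5), write $u=u_c+td$, where $u_c$ and $d$ are the midpoint and half-length of the interval. The smooth factor

$$
r=u^{-2}\big[((\sqrt s+m_H)^2-u)(u-(m_H-m_Z)^2)\big]^{3/2}
$$

is interpolated by $r_0+r_1t+r_2t^2$ at $t=0,\pm\sqrt{3/8}$. The remaining integral is elementary:

$$
I\simeq\frac{\sigma_*d^3}{256\pi v^2s^3}\Big[r_0(6\zeta-2\zeta^3)+r_1(2\zeta^2-\zeta^4)+\frac{r_2}{2}(2\zeta+\zeta^3-\zeta^5)\Big], \tag{3.8}
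$$

where $\zeta+1/\zeta=2(m_A^2-im_A\Gamma_A-u_c)/d$ and $|\zeta|<1$.

Table 2 covers the region near and beyond threshold, where $A$ is broad. For each $m_H$, the bound is smallest at the unitarity limit.

| $m_H$ | $m_A$ | $\Gamma_A$ | $\sigma_0$ [ab] | $I$ [ab] | Bound (3.6) [ab] |
|---|---|---|---|---|---|
| 150 | 728 | 106 | 92 | $48+48i$ | 235 |
| 200 | 700 | 82 | 59 | $35+35i$ | 170 |
| 200 | 740 | 101 | 59 | $33+23i$ | 150 |
| 250 | 650 | 51 | 33.3 | $20.8+26.8i$ | 109 |
| 250 | 700 | 70 | 33.3 | $21.3+14.4i$ | 95 |
| 250 | 725 | 80 | 33.3 | $19.2+9.9i$ | 85 |
| 250 | 755 | 94 | 33.3 | $16.0+6.5i$ | 74 |
| 300 | 600 | 26 | 15.4 | $7.7+16.8i$ | 53 |
| 300 | 700 | 56 | 15.4 | $8.5+3.0i$ | 37 |
| 300 | 773 | 87 | 15.4 | $4.9+1.3i$ | 26 |

*Table 2. Lower bounds on $\sigma_{ZHH}$. Masses and widths are in GeV.*

Four genuine leptons and two jets require at least three heavy SM particles. The main backgrounds are thus $ZZZ$, $ZZh$, $Zhh$, $t\bar tZ$, $t\bar th$ and four-boson production. The processes $WWZ$ and $WWh$ enter with one misidentified jet. The two-body backgrounds of [4] need at least two. The input cross sections, listed in table 3, are rounded up from the literature [4, 9–13].

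## 4 Event analysis, selection efficiencies and reconstructed masses

A *tag* is an identified $\tau$-jet, electron or muon with energy above 5 GeV. All tags and jets must have $|\cos\theta|<0.985$ and be separated by more than 0.08 rad. The selection is

$$
\text{four tags of total charge zero},\quad N_{\tau\text{-jets}}\ge2,\quad\text{no }e^+e^-\text{ or }\mu^+\mu^-\text{ pair}, \tag{4.1}
$$

$$
\text{two further jets, neither }b\text{-tagged},\qquad 70<m_{jj}<110\ \text{GeV}. \tag{4.2}
$$

It does not depend on the Higgs masses, so there is no look-elsewhere effect.

Jets follow the quark directions, and tau decays are treated as collinear. Inside the acceptance the following constant efficiencies are assumed.

- A hadronic tau is identified with probability 0.9, and a jet is mistagged as a tau with probability $f=10^{-3}$, as in [3]. For comparison, a full simulation above $p_T=20$ GeV gives $f=2.5\times10^{-4}$ at efficiency 0.8 [14].
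- Electrons and muons are identified with probability 0.95.
- The $b$-tag probabilities for $b$, $c$ and light jets are 0.8, 0.1 and 0.01. A $Z$ then gives two untagged jets with probability $j_Z=0.523$.
- The dijet window keeps 90% of the signal.

A tau yields a $\tau$-jet tag with probability $t_h=0.583$ and a lepton tag with probability $t_\ell=0.334$. Same-sign lepton pairs are kept, as are half of the opposite-sign pairs. Four taus therefore satisfy (4.1) with probability

$$
P_0=t_h^4+4t_h^3t_\ell+4t_h^2t_\ell^2=0.533 . \tag{4.3}
$$

The selected events contain $\bar n_\ell=1.07$ leptons on average.

Initial state radiation is treated by counting only signal events with effective energy $s'=(1-x)s$, $x<0.05$. The radiator is $b\,x^{b-1}(1+3b/4)-b(1-x/2)$ with $b=0.130$ [15]. Over this range its integral is 0.737 and its first moment is below 0.0043.

Put $\delta=1-(m_A+m_H)^2/s$. Apart from the threshold factor $[s'-(m_A+m_H)^2]^{3/2}$, the cross section (3.1) grows as $s'$ decreases in this range. Hence $\sigma_{AH}(s')\ge\sigma_{AH}(s)\,[1-3x/(2\delta)]$, and the retained fraction of the Born rate is

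$$
\kappa\ge0.737-0.0065/\delta . \tag{4.4}
$$

For table 2 the value $\kappa=0.70$ is used. It allows for a linear fall of the bound by 40% across the range of $x$. The actual fall is 17% at $(m_H,m_A)=(250,755)$ GeV and about a quarter for $m_H=300$ GeV.

The three kinematic losses are now bounded at arbitrary fixed energies of $Z$, $H$ and $H$.

The first loss comes from overlapping objects. If two of the six fermions are within 0.08 rad, their invariant mass satisfies $m_{ij}<0.04(E_i+E_j)<m_Z$. They must then come from different bosons. The recoiling system contains the third boson and is heavier than the pair, so $E_i+E_j<\sqrt s/2$. Thus an overlap implies $m_{ij}<m_0=20$ GeV.

Since $H$ decays isotropically, $2p_\tau\cdot l$ is uniform on $[0,2p_H\cdot l]$ for any fixed lightlike $l$. Let $l$ belong to a daughter of another boson $X$, whose rapidity relative to $H$ is $\eta$. With $c$ the cosine of the decay angle of $X$,

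$$
P(m_{ij}<m_0)\le\frac{m_0^2}{m_Hm_X}\Big\langle\frac1{\cosh\eta-c\sinh\eta}\Big\rangle .
$$

After averaging over the two daughters of $X$, only the even part of the distribution in $c$ matters. For a scalar, or a $Z$ of any polarization, this is a mixture of $\frac34(1-c^2)$ and $\frac38(1+c^2)$. The symmetrized integrand grows with $c^2$, so the second distribution gives the maximum:

$$
\frac38\int_{-1}^1\frac{(1+c^2)\,dc}{\cosh\eta-c\sinh\eta}
=\frac{6\eta\cosh2\eta-3\sinh2\eta}{2\sinh3\eta-6\sinh\eta}\le1 .
$$

The last inequality holds term by term. The coefficients of $\eta^{2n+1}/(2n+1)!$ in the numerator and denominator are $12n\,4^n$ and $6(9^n-1)$, and $2n\,4^n\le9^n-1$ for every integer $n\ge0$. There are four $\tau\tau$ pairs and eight $\tau q$ pairs from different bosons, so

$$
P_{\rm overlap}\le m_0^2\Big(\frac4{m_H^2}+\frac8{m_Hm_Z}\Big). \tag{4.5}
$$

The second loss comes from soft tags. To allow for the radiative boost, the threshold is raised to $E_0=5/\sqrt{0.95}$ GeV in the collision frame. Each tau is individually unpolarized. For a hadronic system of mass $m$, the visible energy fraction $\xi$ is uniform on $[m^2/m_\tau^2,1]$, so $P(\xi<\xi_0)\le\xi_0$. For a lepton, the density is $(5-9\xi^2+4\xi^3)/3\le5/3$.

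If the parent $H$ has rapidity $y$, the tau energy is uniform between $\frac12m_He^{-y}$ and $\frac12m_He^{y}$. Hence $\langle1/E_\tau\rangle=2y/(m_H\sinh y)\le2/m_H$, and

$$
P_{\rm soft}\le\Big(4+\frac23\bar n_\ell\Big)\frac{2E_0}{m_H}\le\frac{48.4\ \text{GeV}}{m_H}. \tag{4.6}
$$

The third loss occurs along the beam. Hold the final state fixed and regard the beam direction $\mathbf n$ as random. Every diagram proceeds through one $s$-channel vector boson, whose decay amplitude is a complex three-vector $\mathbf V$. The even part of the distribution of $\mathbf n$ is proportional to $\sum_{\rm spins}(|\mathbf V|^2-|\mathbf n\cdot\mathbf V|^2)$. It never exceeds $3/2$ times the uniform distribution.

Each of the six objects excludes a set of directions that is symmetric under $\mathbf n\to-\mathbf n$. Including the radiative boost, this set covers at most a fraction $0.015/0.95$ of the sphere. Every configuration therefore survives with probability at least $1-9(0.015/0.95)>0.857$.

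Multiplying the factors $P_0$, $0.9\,j_Z$ and 0.857, and using (4.5) and (4.6), the efficiency for $ZHH\to Z+4\tau$ satisfies

$$
\boxed{\ \epsilon\ \ge\ 0.214\,\Big[1-m_0^2\Big(\frac4{m_H^2}+\frac8{m_Hm_Z}\Big)-\frac{48.4\ \text{GeV}}{m_H}\Big]\ } \tag{4.7}
$$

The mass of $A$ has not been used, so the same bound applies on both sides of the threshold.

The background is estimated from total cross sections and tagging probabilities, with no reduction for kinematic acceptance or the dijet window. A $W$ gives a $\tau$-jet tag with probability $w_h=0.066$ and a lepton tag with probability $w_\ell=0.241$. The analogues of (4.3) for $\tau\tau WW$, and for $\tau\tau W$ with one fake $\tau$-jet, are

$$
P_2=t_h^2w_h^2+2t_hw_h(t_\ell w_h+t_hw_\ell)+\tfrac12(t_\ell^2w_h^2+t_h^2w_\ell^2)+3t_ht_\ell w_hw_\ell=0.034,
$$

$$
P_1=t_h^2(w_h+w_\ell)+2t_ht_\ell w_h+\tfrac12t_\ell^2w_h+\tfrac32t_ht_\ell w_\ell=0.204 .
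$$

An event needing $n$ fakes is weighted by $F_n=\frac12\binom{n+2}{2}f^n$. The factor $\frac12$ accounts for the charge condition, and the extra gluon jets are assumed always to be present.

Table 3 uses $b_Z=\mathrm{BR}(Z\to\tau\tau)=0.0337$, $b_h=\mathrm{BR}(h\to\tau\tau)=0.063$ and $b_W=\mathrm{BR}(h\to WW^*)=0.214$. The probability that $h$ gives only untagged jets is taken as $j_h=0.25$.

| Process | Input [fb] | Fraction selected | Result [ab] |
|---|---|---|---|
| $ZZZ$, with $Zh\to ZZZ^*$ | 1.3 | $3j_Zb_Z^2P_0$ | 1.2 |
| $ZZh$ | 0.5 | $2j_Zb_Z(b_hP_0+b_WP_2)+j_hb_Z^2P_0$ | 0.8 |
| $Zhh$ | 0.2 | $j_Zb_h(b_hP_0+2b_WP_2)+2j_hb_Z(b_hP_0+b_WP_2)$ | 0.5 |
| $t\bar tZ$; $t\bar th$ | 5; 2.5 | $0.04\,b_{Z,h}P_2$ | 0.4 |
| $WWZZ$, $WWZh$, $WWhh$ | 0.5 in total | $\le(j_Zb_h+j_hb_Z)P_2$ | 0.7 |
| $WWZ$; $WWh$ | 65; 6 | $2(0.674)\,b_{Z,h}P_1F_1$ | 1.1 |
| $ZZ$; $t\bar t$; $WW$; $Z/\gamma$ | 235; 212; 3163; 4335 | $0.04F_2$; $0.1F_2$; $0.42F_3$; $F_4$ | 0.1 |
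| Total | | | 4.8 |

*Table 3. Background estimate.*

This table is an estimate and not a proved bound. It omits the $\gamma^*\to\tau\tau$ continuum, other non-resonant diagrams and lepton misidentification. To allow for them, the working background is set to

$$
\sigma_B=10\ \text{ab}, \tag{4.8}
$$

and a value ten times larger is also tested. Beamstrahlung and overlaid $\gamma\gamma$ events are not included.

Once an excess is seen, $m_H$ can be measured from the dimuon peak, as proposed in [2, 4]. For this purpose (4.1) is replaced by a $\mu^+\mu^-$ pair and two more tags, at least one of them a $\tau$-jet. The acceptance bounds still apply. The rate relative to the four-tau sample is

$$
2\,\frac{m_\mu^2}{m_\tau^2}\,\frac{0.95^2\,t_h(t_h+2t_\ell)}{P_0}=0.0087,
$$

which gives about 9–14 events for BP1–BP4 at 3000 fb$^{-1}$.

The design tracker resolution is $\sigma_p/p=2\times10^{-5}\,p_T/\text{GeV}\oplus10^{-3}/\sin\theta$ [16]. With $\langle E_\mu^2\rangle\le E_H^2/3\le s/12$, the mass resolution per event is about 0.43% or better. Neglecting final state radiation and the continuum under the peak, the statistical error on $m_H$ is estimated at 0.2–0.5 GeV. The errors quoted in [4] are 1.5–1.8 GeV.

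## 5 Signal significance

The selected signal cross section is at least $\sigma_S=\kappa\,\epsilon\,\mathcal B\,\sigma_{AH}$. Because the event numbers are small, Poisson probabilities are used. For an expected background $B=\sigma_BL<n+1$,

$$
P(N\ge n)\le\frac{e^{-B}B^n}{n!\,[1-B/(n+1)]}. \tag{5.1}
$$

A luminosity $L$ is taken to be sufficient if (5.1) is below $2.87\times10^{-7}$ for an integer $n\le(\sigma_S+\sigma_B)L$. A Poisson variable with mean at least $n$ reaches $n$ with probability above one half, so the median experiment then obtains $5\sigma$.

| | BP1 | BP2 | BP3 | BP4 | BP5 |
|---|---|---|---|---|---|
| $\epsilon$, from (4.7) | 0.079 | 0.116 | 0.137 | 0.150 | 0.167 |
| $\kappa$, from (4.4) | 0.72 | 0.72 | 0.72 | 0.72 | 0.67 |
| $\sigma_S$ [fb] | 0.46 | 0.54 | 0.46 | 0.33 | 0.018 |
| **Sufficient $L$ [fb$^{-1}$]** | **11** | **10** | **11** | **18** | **1250** |
| $n$ | 5 | 5 | 5 | 6 | 35 |
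| Bound (5.1), in units of $10^{-7}$ | 1.3 | 0.8 | 1.3 | 0.5 | 1.4 |
| Sufficient $L$ for $\sigma_B=100$ ab | 27 | 22 | 27 | 47 | – |
| $L$ for the dimuon search [4] | 1150 | 1730 | 2480 | 3850 | – |
| $L$ for the direct $4\tau$ search [3] | 180 | 240 | 360 | 620 | – |

*Table 4. Luminosities in fb$^{-1}$ for a $5\sigma$ observation.*

The last two rows of table 4 are rescaled from published yields with the significance formula [17]

$$
\mathcal Z=\sqrt{2[(S+B)\ln(1+S/B)-S]} .
$$

For [4], the inputs are $(S,B)=(80,75)$, $(36,20)$, $(19,7)$ and $(9,2)$ at 3000 fb$^{-1}$. For [3], its best 1 TeV efficiency, 0.076, is applied to the residual $A\to\tau\tau$ rate, with its background of 0.2 events per 500 fb$^{-1}$.

The gain is a factor of 100–225 over [4] and of 16–34 over [3]. Reference [4] used a simpler tau tagger, while [3] used the tagging probabilities adopted here. The conclusion for BP1–BP4 has a wide margin. The row with $\sigma_B=100$ ab covers, for example, a mistag rate of 1%. If instead tighter isolation and beamstrahlung halved the signal, 40 fb$^{-1}$ would still suffice for all four points.

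Larger splittings are considered next, for the four values of $m_H$ in BP1–BP4. For $m_A+m_H\le900$ GeV, equations (2.3) and (3.1) give $\sigma_{AH}>0.66$ fb and $\sigma_S\gtrsim40$ ab. This is well above the 10.7 ab needed at 3000 fb$^{-1}$, where $B=30$ and $n=62$.

For heavier $A$, table 2 is used with $\mathrm{BR}(H\to\tau\tau)^2\ge0.98$. Table 5 shows the least favourable case for each $m_H$ at the 8000 fb$^{-1}$ planned for 1 TeV [18]. There $B=80$, and (5.1) gives $5\sigma$ for $S\ge50$.

| $m_H$ [GeV] | 150 | 200 | 250 | 300 |
|---|---|---|---|---|
| $m_A$ [GeV] | 728 | 740 | 755 | 773 |
| $AH$ production open | yes | yes | no | no |
| Lower bound on $S$ | 101 | 95 | 55 | 21 |
| $\mathcal Z$ | 9.7 | 9.2 | 5.6 | 2.3 |

*Table 5. Signal at the unitarity limit on $m_A$, for $L=8000$ fb$^{-1}$.*

The first three masses are observable up to the unitarity limit. For $m_H=300$ GeV the bound does not establish discovery at that limit. It gives an exclusion significance $\sqrt{2[S-B\ln(1+S/B)]}=2.2$, which suffices at 95% confidence level, 73 GeV beyond threshold.

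The last two columns of table 5 have little margin. They rely on (4.8) and the assumed efficiencies, and they require the background to be known to about 5%.

## 6 Conclusions

The process $e^+e^-\to ZHH\to jj+4\tau$ was analyzed in the aligned Type-IV 2HDM at 1 TeV. Its tree-level cross section was bounded from below, and a floor independent of $m_A$ was shown to remain beyond the $AH$ threshold. The selection efficiency was bounded by a function of $m_H$ alone.

With the stated detector model and background, the luminosity needed at the benchmark points of [4] falls from 1150–3850 fb$^{-1}$ to 10–18 fb$^{-1}$. The mass reach at the same splitting grows from 300 to 400 GeV. The full 1 TeV data set also gives sensitivity where $A$ is too heavy to be produced with $H$. The gain at the benchmark points survives large changes in the inputs, while the projections beyond threshold should be confirmed with a full simulation of the six-fermion background.
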